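\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.7cm]{geometry}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\numberwithin{equation}{para}
\newcommand{\point}{\par\vspace{3mm}\refstepcounter{para}\noindent{\bf \thepara.} }
\newcommand{\bpoint}[1]{\par\vspace{3mm}\refstepcounter{para}\noindent{\bf \thepara. #1.} }
\newcommand{\bpf}{\par\smallskip\noindent{\em Proof:} }
\newcommand{\epf}{\hfill$\Box$\par}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{({\em\alph{enumi}})}

\begin{document}

\title[Seshadri constants of outer bundles]{Seshadri constants of outer bundles on $\PP^1\times\PP^1$, via a single specialization}
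\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dionne and Roth which computes the $r$-point Seshadri constants of outer line bundles on $\PP^1\times\PP^1$. All of the necessary nef classes are found on one surface, obtained by placing the points on an elliptic curve.

\smallskip
For even $r$, adjunction and a parity argument take the place of the birational transformations in the original proof. For odd $r$, one explicit effective divisor takes the place of the estimates on $K_X$-positive curves.
\end{abstract}

\maketitle

\section{Introduction}

\point
We work over $\CC$. Put $Y=\PP^1\times\PP^1$, fix $r\geq 9$, and let $X$ be the surface obtained by blowing up $r$ very general points of $Y$. The group $\Pic(X)$ has a basis consisting of the two fibre classes $F_1$, $F_2$ and the exceptional classes $E_1,\ldots,E_r$. With $E=\sum E_i$, we abbreviate $aF_1+bF_2-mE$ to $(a,b,-m)$, and call $b/a$ its {\em slope}; the slope of $F_2$ is $\infty$. The real classes of this shape form a vector space $V_r$, on which
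\[
(a,b,-m)\cdot(a',b',-m')=ab'+a'b-rmm'.
\]
An ample bundle $L=\Osh_Y(e_1,e_2)$ has slope $e_2/e_1$, and its {\em $r$-point Seshadri constant} is
\[
\ep_r(L)=\sup\{\gamma\geq 0 \mid L_\gamma:=(e_1,e_2,-\gamma)\mbox{ is nef on }X\}.
\]

\point\label{sec:notation}
Dionne and Roth \cite{DR} determined $\ep_r(L)$ whenever the slope of $L$ is far enough from $1$. To state their result we need some of their notation. Let
\[
\alpha_r=\tfrac14\left(r-4+\sqrt{r(r-8)}\right),\qquad
\beta_r=\tfrac14\left(r-4-\sqrt{r(r-8)}\right),
\]
so that $\alpha_r\beta_r=1$ and $\alpha_r+\beta_r=\frac{r-4}{2}$. The bundle $L$ is {\em outer} if $\frac{e_2}{e_1}\notin[\beta_r,\alpha_r]$. Define the classes
\[
v_{\alpha_r}=\left(\tfrac{1}{\alpha_r+1},\tfrac{\alpha_r}{\alpha_r+1},-\tfrac2r\right),\quad
v_{\beta_r}=\left(\tfrac{\alpha_r}{\alpha_r+1},\tfrac{1}{\alpha_r+1},-\tfrac2r\right),\quad
v_L=\left(e_1,e_2,-\sqrt{\tfrac{2e_1e_2}{r}}\right),
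\]
all of square zero, and the function
\[
\phi_r(v)=\frac{1}{2\log\alpha_r}\,\log\left(\frac{v\cdot v_{\beta_r}}{v\cdot v_{\alpha_r}}\right).
\]
Finally, let $\{p_n\}_{n\in\ZZ}$ and $\{m_n\}_{n\in\ZZ}$ be the solutions of
\begin{equation}\label{eqn:recursion}
s_n=\tfrac{r-2}{2}\,(s_{n-1}-s_{n-2})+s_{n-3}
\end{equation}
with $(p_{-1},p_0,p_1)=(0,0,r)$ and $(m_{-1},m_0,m_1)=(1,-1,1)$. The characteristic roots of this recursion are $\alpha_r$, $1$, and $\beta_r$.

\bpoint{Theorem (Dionne--Roth, {\cite[Theorem 1.10]{DR}})}\label{thm:main}
Let $L=\Osh_Y(e_1,e_2)$ be ample and outer.

\smallskip\noindent
{\bf For odd $r\geq 9$,}
\begin{equation}\label{eqn:odd}
\ep_r(L)=\left\{
\begin{array}{cl}
e_2 & \mbox{if $\frac{e_2}{e_1}\leq\frac{2}{r+1}$},\\[2mm]
\frac{2e_1+(r-1)e_2}{2r} & \mbox{if $\frac{2}{r+1}\leq\frac{e_2}{e_1}\leq\beta_r$},\\[2mm]
\frac{(r-1)e_1+2e_2}{2r} & \mbox{if $\alpha_r\leq\frac{e_2}{e_1}\leq\frac{r+1}{2}$},\\[2mm]
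e_1 & \mbox{if $\frac{e_2}{e_1}\geq\frac{r+1}{2}$}.
\end{array}\right.
\end{equation}

\noindent
{\bf For even $r\geq 10$,}
\begin{equation}\label{eqn:even}
\ep_r(L)=\frac{e_1p_n+e_2p_{n-1}}{rm_n},\qquad\mbox{where } n=\left\lfloor\phi_r(v_L)+\tfrac12\right\rfloor .
\end{equation}

\bpoint{The method}
The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. The difficulty lies in showing that certain classes are nef. We move the points onto an elliptic curve $D$ of bidegree $(2,2)$, in such a way that every other curve on the blowup meets the proper transform of $D$.

When $r$ is even, a class of self-intersection $-1$ cannot have all of its multiplicities equal. Together with adjunction this yields a numerical test for nefness (Theorem \ref{thm:criterion}), which handles all of the infinitely many classes we need at once. When $r$ is odd only two classes besides the fibres matter, up to symmetry, and we write each as an effective divisor which is non-negative on its own components. The general tools used are semicontinuity, adjunction, and Riemann--Roch with Serre duality.

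\bpoint{Relation with other work, I}
The formulas above, and the classes $\xi_n$ and $C_n$ ($n\in\ZZ$) of \S\ref{sec:even}, come from \cite{DR}. As is explained there, the curves giving the upper bounds had been found earlier by Syzdek \cite{Sy}.

For even $r$ the proof in \cite[\S3]{DR} constructs a second blowdown $X\to Y$, shows that its centres are again very general, and so obtains an automorphism $T_r$ of the nef and effective cones in $V_r$. Laface and Ugaglia \cite{LU} have since realized $T_{10}$ by explicit maps for certain special configurations. Our proof of Theorem \ref{thm:main} involves no birational transformations.

For odd $r$ the proof in \cite[\S4]{DR} bounds the effect which a hypothetical $K_X$-positive curve could have. It depends on two results from Dionne's thesis \cite[Corollary 2.7.2 and Theorem 4.1.1]{Dio}, and needs a separate argument for $r=9$ and a numerical check for $r=11$. Here the identity \eqref{eqn:decomposition} replaces all of these steps.

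\bpoint{Relation with other work, II}
Specializing to independent points on an anticanonical curve is a classical device, going back to Nagata \cite{N} and developed by Harbourne \cite{H}; nothing in \S\ref{sec:setup} is new. Summing a curve over permutations of the points is also standard. It appears in \cite[\S1.6]{DR}, and permuting the points is how one shows that curves computing Seshadri constants have almost uniform multiplicities (see \cite{HR}). What we add is the way these ideas are combined in Theorem \ref{thm:criterion} and Proposition \ref{prop:odd}.

It is known that $(-1)$-curves suffice to test the nefness of a class $\xi$ with $K_X\cdot\xi\leq 0$; see de Fernex \cite{dF} and D'Urso \cite[\S3]{DU}. The conditions which $(-1)$-curves impose on $L_\gamma$ were worked out by Buse and Pinsonnault \cite{BP} in their solution of the symplectic packing problem, through a case by case analysis of the Cremona reduction algorithm. Those results together offer another route to the values in Theorem \ref{thm:main}. We use neither of them.

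\bpoint{Limitations of this paper}
Our argument does not recover the statement that $T_r$ preserves the whole nef cone in $V_r$, which \cite{DR} also applies to inner bundles. We do not revisit the reflection method or the symplectic applications of that paper.

\bpoint{Organization of the paper}
The specialization is set up in \S\ref{sec:setup}. The even case is proved in \S\ref{sec:even}, and the odd case in \S\ref{sec:odd-classes}--\S\ref{sec:odd-proof}. The remainder of \S\ref{sec:odd}, which is not needed for Theorem \ref{thm:main}, enlarges the range of slopes in the odd case.

\section{The square-zero cone and the specialization}\label{sec:setup}

\bpoint{The square-zero cone}
Let $Q\subset V_r$ be the set of classes $(a,b,-m)$ with $a,b\geq 0$ and $2ab\geq rm^2$, that is, one half of the square-zero cone together with its interior. For two such classes $ab'+a'b\geq 2\sqrt{aba'b'}\geq r|mm'|$. Thus
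\begin{equation}\label{eqn:Q}
v\cdot v'\geq 0\quad\mbox{for all $v,v'\in Q$.}
\end{equation}

Every Seshadri constant in this paper will be read off from the following lemma.

\bpoint{Lemma}\label{lem:chord}
Let $\xi,\xi'\in V_r$ be nonzero nef classes on $X$, and let $C=(a,b,-m)$ be an effective class on $X$ with $m>0$ and $\xi\cdot C=\xi'\cdot C=0$. If the slope of $L$ lies in the closed interval between the slopes of $\xi$ and $\xi'$, then $\ep_r(L)=(e_1b+e_2a)/(rm)$.

\bpf
Some non-negative combination of $\xi$ and $\xi'$ has first two coordinates $(e_1,e_2)$. It is a nef class $L_\gamma$ with $L_\gamma\cdot C=0$, and so $\gamma=(e_1b+e_2a)/(rm)$. For any larger $\gamma$ the intersection with $C$ is negative. \epf

\bpoint{Specialization}\label{sec:specialization}
The basis $F_1,F_2,E_1,\ldots,E_r$ identifies the Picard groups of all blowups of $Y$ at $r$ distinct points. By semicontinuity, the configurations for which a given integral class is effective form a closed set. A very general configuration avoids the countably many such sets which are proper. Hence a class effective on $X$ is effective on every one of these blowups. Dually, {\em a real class which is nef on one of these blowups is nef on $X$.}

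\bpoint{Lemma}\label{lem:X0}
Let $D\subset Y$ be a smooth curve of bidegree $(2,2)$. There are distinct points $P_1,\ldots,P_r\in D$ such that on their blowup $X_0$ the proper transform of $D$, again written $D$, satisfies
\[
D\cdot\Gamma\geq 1\quad\mbox{for every irreducible curve $\Gamma\neq D$ in $X_0$.}
\]

\bpf
Since $D$ has genus one, for integers $\mu_1,\ldots,\mu_r$ not all zero the morphism $D^r\to\Pic(D)$ given by $(P_i)\mapsto\Osh_D(\sum\mu_iP_i)$ is not constant. So very general points of $D$ are distinct and satisfy none of the countably many relations
\[
\Osh_D\left(\textstyle\sum\mu_iP_i\right)\cong\Osh_Y(a,b)|_D,\qquad a,b\in\ZZ,\quad(\mu_i)\neq 0.
\]
Choose such points, and suppose that an irreducible curve $\Gamma\neq D$, of class $aF_1+bF_2-\sum\mu_iE_i$, has $D\cdot\Gamma=0$. Then $\Gamma$ is disjoint from $D$, so $\Osh_{X_0}(\Gamma)|_D$ is trivial, and therefore all $\mu_i$ vanish. But then $D\cdot\Gamma=2a+2b>0$, a contradiction. \epf

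\smallskip
We fix this surface $X_0$. The letter $D$ will also denote the class $(2,2,-1)$, which is anticanonical on both $X$ and $X_0$, and has $D^2=8-r$.

\section{Even $r$, $r\geq 10$}\label{sec:even}

\bpoint{Theorem (a numerical test for nefness)}\label{thm:criterion}
Let $r$ be even. Every integral class $\xi\in Q$ with $0\leq D\cdot\xi<r$ is nef on $X$.

\bpf
By \S\ref{sec:specialization} we may work on $X_0$. Since $\xi\cdot D\geq 0$, we need only test $\xi$ against an irreducible curve $\Gamma\neq D$. Write its class as $aF_1+bF_2-\sum\mu_iE_i$, where $a,b\geq 0$, and put $\Sigma=(ra,\,rb,\,-\sum\mu_i)\in V_r$. Then $v\cdot\Sigma=r\,(v\cdot\Gamma)$ for all $v\in V_r$, and
\[
\Sigma^2=2r^2ab-r\Big(\sum_i\mu_i\Big)^2=r^2\,\Gamma^2+r\sum_{i<j}(\mu_i-\mu_j)^2 .
\]

We claim that $\Sigma^2\geq -r$. Adjunction and Lemma \ref{lem:X0} give $\Gamma^2\geq D\cdot\Gamma-2\geq -1$, and the claim is clear if $\Gamma^2\geq 0$. If $\Gamma^2=-1$ then $\sum\mu_i^2=2ab+1$ is odd. As $r$ is even, the $\mu_i$ are not all equal. At least $r-1$ pairs $i<j$ then have $\mu_i\neq\mu_j$, so $\Sigma^2\geq -r^2+r(r-1)=-r$.

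It follows that
\[
(D+\Sigma)^2=(8-r)+2r\,(D\cdot\Gamma)+\Sigma^2\geq(8-r)+2r-r=8,
\]
and hence that $D+\Sigma\in Q$. By \eqref{eqn:Q},
\[
0\leq\xi\cdot(D+\Sigma)<r+r\,(\xi\cdot\Gamma).
\]
Thus $\xi\cdot\Gamma$ is an integer greater than $-1$. \epf

\bpoint{The classes $\xi_t$}\label{sec:xi}
To find the classes to which the test applies, we parametrize the square-zero cone. Put $\theta=\frac12\log\alpha_r>0$ and $c=2\cosh\theta$, so that $c^2=\alpha_r+\beta_r+2=\frac r2$. For real $x$, $y$ the class $w(x,y):=(x^2,\,y^2,\,-xy/c)$ lies in $Q$, and
\begin{equation}\label{eqn:w}
w(x,y)\cdot w(x',y')=(xy'-x'y)^2,\qquad D\cdot w(x,y)=2(x^2-cxy+y^2).
\end{equation}
For $t\in\RR$ set
\[
u_t=\frac{\sinh t\theta}{\sinh\theta}\qquad\mbox{and}\qquad\xi_t=w(u_t,u_{t+1}).
\]
The addition formula for $\sinh$ gives
\begin{equation}\label{eqn:u}
u_{t-1}+u_{t+1}=cu_t,\qquad u_t^2-u_{t-1}u_{t+1}=1,\qquad u_{t+1}-e^{\pm\theta}u_t=e^{\mp t\theta}.
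\end{equation}
Substituting the first two of these in \eqref{eqn:w}, we get
\begin{equation}\label{eqn:xi}
\xi_t^2=0,\qquad\xi_{t-1}\cdot\xi_t=1,\qquad D\cdot\xi_t=2.
\end{equation}

\bpoint{Corollary}\label{cor:even}
Let $r\geq 10$ be even and $n\in\ZZ$, and put $C_n=2\xi_{n-1}+2\xi_n-D$. Then
\begin{enumerate}
\item $\xi_n$ is integral, and is nef on $X$;
\item $C_n$ is effective on $X$, and $\xi_{n-1}\cdot C_n=\xi_n\cdot C_n=0$;
\item $C_n=(p_{n-1},p_n,-m_n)$, and $m_n>0$ if $n\neq 0$.
\end{enumerate}

\bpf
({\em a}) The coordinates of $\xi_n$ are linear combinations of $\alpha_r^n$, $1$, and $\beta_r^n$, and so satisfy \eqref{eqn:recursion}. This recursion has integer coefficients whether it is run forwards or backwards, and
\[
\xi_{-2}=(\tfrac r2,1,-1),\quad\xi_{-1}=(1,0,0),\quad\xi_0=(0,1,0),\quad\xi_1=(1,\tfrac r2,-1).
\]
Hence every $\xi_n$ is integral. Since $D\cdot\xi_n=2$, Theorem \ref{thm:criterion} applies.

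({\em b}) The two intersection numbers vanish by \eqref{eqn:xi}. Riemann--Roch then gives
\[
\chi(C_n)=1+\tfrac12\,C_n\cdot(C_n+D)=1+C_n\cdot(\xi_{n-1}+\xi_n)=1.
\]
The class $K_X-C_n=-2\xi_{n-1}-2\xi_n$ meets the nef class $\xi_n$ negatively, so $h^2(C_n)=0$. Therefore $h^0(C_n)\geq 1$.

({\em c}) Both sides satisfy \eqref{eqn:recursion}, and (as $p_{-2}=r$) both equal $(r,0,-1)$, $(0,0,1)$, $(0,r,-1)$ for $n=-1,0,1$. Comparing last coordinates gives $m_n=2u_n^2-1$, and $|u_n|\geq 1$ for $n\neq 0$. \epf

\bpoint{Proof of Theorem \ref{thm:main} for even $r$}
The slope of $\xi_t$ is the square of
\[
u_{t+1}/u_t=\cosh\theta+\sinh\theta\,\coth t\theta .
\]
It decreases continuously from $\infty$ towards $\alpha_r$ for $t\in[0,\infty)$, and from $\beta_r$ to $0$ for $t\in(-\infty,-1]$. So an ample outer bundle $L$ has the slope of $\xi_t$ for some $t>0$ or $t<-1$. For such $t$ the numbers $u_t$ and $u_{t+1}$ have the same sign, and hence $v_L=w(\sqrt{e_1},\sqrt{e_2})$ is a positive multiple of $\xi_t$.

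Since $\alpha_r+1=ce^\theta$, we have $(\alpha_r+1)v_{\alpha_r}=w(1,e^\theta)$ and $(\alpha_r+1)v_{\beta_r}=w(e^\theta,1)$. By \eqref{eqn:w} and \eqref{eqn:u},
\[
\phi_r(v_L)=\frac{1}{4\theta}\log\frac{(e^\theta u_{t+1}-u_t)^2}{(u_{t+1}-e^\theta u_t)^2}
=\frac{1}{4\theta}\log\frac{e^{2(t+1)\theta}}{e^{-2t\theta}}=t+\tfrac12 .
\]
The integer in \eqref{eqn:even} is therefore $n=\lfloor t\rfloor+1$. It is nonzero, and the interval $[n-1,n]$ contains $t$ and lies in $[0,\infty)$ or in $(-\infty,-1]$. Thus the slope of $L$ lies between those of $\xi_{n-1}$ and $\xi_n$. By Corollary \ref{cor:even} we may apply Lemma \ref{lem:chord} to $\xi_{n-1}$, $\xi_n$, and $C_n$, and this gives \eqref{eqn:even}. \epf

\section{Odd $r$, $r\geq 9$}\label{sec:odd}

\bpoint{The classes involved}\label{sec:odd-classes}
Write $r=2k+1$, and set
\[
C=(1,k,-1),\qquad G_i=F_2-E_i,\qquad G=\textstyle\sum G_i=(0,r,-1).
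\]
These classes are effective on both $X$ and $X_0$; for $C$ the reason is that $h^0(\Osh_Y(1,k))=r+1$. We also set
\[
H=(1,\,k+1,\,-1)\qquad\mbox{and}\qquad N=(r,\,r(k-2),\,-(r-3)),
\]
classes of slope $k+1$ and $k-2$ respectively. The intersection numbers we need are
\begin{equation}\label{eqn:table}
\begin{array}{c|ccc}
\cdot & C & G_i & D\\
\hline
F_2 & 1 & 0 & 2\\
H & 0 & 0 & 3\\
N & 0 & 3 & 0\\
D & 1 & 1 & 8-r
\end{array}
\end{equation}

\bpoint{Proposition}\label{prop:odd}
For odd $r\geq 9$ the classes $H$ and $N$ are nef on $X$.

\bpf
By \S\ref{sec:specialization} we may work on $X_0$. An effective divisor of class $C$ or $G_i$ cannot contain $D$, because its intersection with the nef class $F_2$ is less than $2$. Its intersection with $D$ is $1$, so by Lemma \ref{lem:X0} it is a single irreducible curve. Now
\begin{equation}\label{eqn:decomposition}
3N=r\,C+r\,D+(r-9)\textstyle\sum G_i ,
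\end{equation}
so the only irreducible curves which could meet $N$ negatively are $C$, $D$, and the $G_i$. Likewise $H=C+F_2$, so only $C$ could meet $H$ negatively. The table \eqref{eqn:table} shows that none of them do. \epf

\bpoint{Proof of Theorem \ref{thm:main} for odd $r$}\label{sec:odd-proof}
Lemma \ref{lem:chord}, applied to $H$, $F_2$, and $G$, gives $\ep_r(L)=e_1$ when $\frac{e_2}{e_1}\geq k+1=\frac{r+1}{2}$. Applied to $N$, $H$, and $C$, it gives
\begin{equation}\label{eqn:C-formula}
\ep_r(L)=\frac{ke_1+e_2}{r}=\frac{(r-1)e_1+2e_2}{2r}
\end{equation}
when $k-2\leq\frac{e_2}{e_1}\leq k+1$. For $r\geq 9$ we have $r(r-8)\geq(r-6)^2$, and so $\alpha_r\geq\frac{r-5}{2}=k-2$. This proves the last two lines of \eqref{eqn:odd}. The first two follow on exchanging the factors of $Y$. \epf

\point
The proof of Theorem \ref{thm:main} is now complete. We finish by explaining where the class $N=rH-3G$ comes from. The curves $C,G_1,\ldots,G_r$ can be contracted to give $\PP^2$, with $H$ the class of a line, and the nefness of $N$ then corresponds to the easy bound $\ep_r(\Osh_{\PP^2}(1))\geq 3/r$. (This change of basis appears numerically in the reduction of \cite[\S3.1]{BP}.) Any better bound in the plane gives a wider range of slopes.

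\bpoint{Theorem (extension of the odd case)}\label{thm:extension}
Let $r=2k+1\geq 9$, and put $\rho=r\,\ep_r(\Osh_{\PP^2}(1))\leq\sqrt r$. Then \eqref{eqn:C-formula} holds whenever $k+1-\rho\leq\frac{e_2}{e_1}\leq k+1$.

\bpf
Let $Z$ be the blowup of $\PP^2$ at very general points $y_0,\ldots,y_r$, with line class $h$ and exceptional curves $g_0,\ldots,g_r$. The class $rh-\rho\sum_{i\geq 1}g_i$ is nef on $Z$. Projection from $y_0$ gives a ruling $Z\to\PP^1$ whose reducible fibres are $g_i+\ell_i$, $i=1,\ldots,r$, where $\ell_i$ is the proper transform of the line through $y_0$ and $y_i$. Contracting the $\ell_i$ produces a Hirzebruch surface $\FF_j$. The image of $g_0$ is a section of self-intersection $r-1=2k$, so $j$ is even.

A section of $Z\to\PP^1$ other than $g_0$ comes from a plane curve of some degree $d$, with multiplicity $d-1$ at $y_0$ and at most $1$ at the other points. Curves of degree $d$ with multiplicity at least $d-1$ at $y_0$ form a linear system of dimension $2d$, so the curve contains at most $2d$ of $y_1,\ldots,y_r$. The section therefore has self-intersection at least $d^2-(d-1)^2-2d=-1$, as does $g_0$. Hence $j\leq 1$, and so $j=0$.

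Thus $Z$ is a blowup of $Y$ at $r$ distinct points, with $F_2=h-g_0$ and $E_i=\ell_i$. In this basis $g_0=C$, $g_i=G_i$, and $h=H$. By \S\ref{sec:specialization} the class $rH-\rho G$ is nef on $X$. It is orthogonal to $C$ and has slope $k+1-\rho$, so Lemma \ref{lem:chord} applies to $rH-\rho G$, $H$, and $C$. \epf

\bpoint{Remarks}
(1) In \cite[Theorem 4.12]{DR} formula \eqref{eqn:C-formula} is extended down to the slope $k+1-\frac14(1+\sqrt{12r+1})$. For $r=9$ this range is already covered by \S\ref{sec:odd-proof}. For $r\geq 10$, Xu \cite[Theorem 1]{X} proved that $\ep_r(\Osh_{\PP^2}(1))\geq\sqrt{r-1}/r$. Since $4\sqrt{r-1}\geq 1+\sqrt{12r+1}$ for these $r$, Theorem \ref{thm:extension} contains that extension as well.

\smallskip\noindent
(2) Nagata's conjecture says that $\rho=\sqrt r$; a proof is given in the recent preprint \cite{O} (see also \cite{T}). Granting it, Theorem \ref{thm:extension} gives \eqref{eqn:C-formula} down to the slope $\frac12(\sqrt r-1)^2$, where $C^\perp$ leaves the square-zero cone. No other statement in this paper depends on it.

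\end{document}
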